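\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
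\newcommand{\dBW}{\mathsf{dist}_{\mathrm{BW}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}

\begin{document}

\title{The central limit theorem in adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that normalized sums of i.i.d.~stochastic processes, each sum carrying its natural filtration, converge in the adapted $2$-Wasserstein distance. In discrete time the only assumption is a finite second moment. The limit is a filtered Gaussian process that is not determined by the covariance. Its filtration is generated by the collision invariants of the law, that is, the functions whose sum over a sample can be recovered from the sum of the sample. For non-singular and for lattice laws the limit is the usual Gaussian distribution, and four moments give the optimal rate $n^{-1/2}$. In general the convergence can be arbitrarily slow. In continuous time, the adapted theorem holds for every square-integrable continuous process that satisfies the classical functional central limit theorem. Our main tool is a central limit theorem for one i.i.d.~sum conditioned on the exact value of another, with no assumption on the law of the latter.
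\end{abstract}

\maketitle

\section{Introduction}
Two stochastic processes with nearly the same law can lead to very different answers in prediction, stopping and control problems, because they may release information at different times. {\it Adapted optimal transport} accounts for this by allowing only bicausal couplings. The resulting distance $\AW_2$ makes such problems continuous; see \cite{BBLZ17, BBP26} for discrete time and \cite{BBPSZ25} for continuous time.

The Gaussian case is by now well understood. The distance between non-degenerate Gaussian laws was computed in \cite{GW25, AHP25}. Gunasingam and Wong \cite{GW26}, and independently Acciaio et al.~\cite{ABGHP26}, passed to {\it filtered Gaussian processes}, whose filtration is that of a driving noise. Noises of larger dimension were introduced in \cite{GMWW26} to accommodate barycenters. However, the usual reason for adopting a Gaussian model is the central limit theorem, which concerns laws and says nothing about information. In this paper we ask whether the central limit theorem holds in $\AW_2$, and what the limit is.

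Let $X = (X_t)_{t=1}^N$ be an $\R^d$-valued process with law $\mu$, mean zero and covariance matrix $A$. For independent copies $X^1, X^2, \ldots$ of $X$, put
\begin{equation} \label{eqn:Sn}
S_n := \frac{X^1 + \cdots + X^n}{\sqrt{n}}, \qquad \mu_n := \cL(S_n).
\end{equation}
We give $S_n$ its natural filtration, so only the aggregate is observed. The obvious guess $\AW_2(\mu_n, \cN(0,A)) \to 0$ is false. Let $N = 2$, $d = 1$, let $U$ be uniform on $\{0, 1, \sqrt{2}\}$, and take
\begin{equation} \label{eqn:three.point}
X = \big(U - \E U, \ \one_{\{U = 1\}} - \tfrac13\big).
\end{equation}
A sum of copies of $U$ determines how many of them are equal to $1$. Hence the value of $S_n$ at time $2$ is known at time $1$, for every $n$, although $A$ is invertible. We will see that exact identities of this kind are the only source of extra information in the limit.

\subsection{Summary of contributions}
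Write $x_{1:t} = (x_1, \ldots, x_t)$. Let $\cH_t$ be the space of centered $h \in L^2(\mu)$ such that, for every $n$,
\[
h(X^1) + \cdots + h(X^n) \quad \text{is a.s.~a function of} \quad X^1_{1:t} + \cdots + X^n_{1:t}.
\]
Borrowing a term from kinetic theory, we call these functions {\it collision invariants}. Let $P_t$ be the orthogonal projection onto $\cH_t$, with $P_0 = 0$. Our main result (Theorem \ref{thm:CLT}) states that for {\it every} centered $\mu$ with finite second moment,
\begin{equation} \label{eqn:main.intro}
\AW_2(\mu_n, \bG^{C}) \to 0, \qquad \text{where } C_t = \Cov\big((P_t - P_{t-1})X\big).
\end{equation}
Here $\bG^C$ is the sum of independent paths $\Gamma_t \sim \cN(0, C_t)$, the $t$-th of which is revealed at time $t$. These limits are dense among the centered filtered Gaussian processes with noise of arbitrary dimension (Proposition \ref{prop:realization}), and they can lie outside the $\AW_2$-completion of the Gaussian laws found in \cite{GW26}. The limit is $\cN(0,A)$ if and only if each $P_t X$ is linear in $X_{1:t}$. This holds, for instance, when $\mu$ has a non-zero absolutely continuous part or lives on a translate of $\Z^{Nd}$ (Corollary \ref{cor:classical}). Cram\'er's condition is not sufficient (Example \ref{eg:Cramer}).

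We deduce \eqref{eqn:main.intro} from a conditional central limit theorem, proved in Section \ref{sec:conditional}. It describes the law of a normalized i.i.d.~sum given the exact value of a second sum, whose terms have an {\it arbitrary} law on a separable Banach space (Theorem \ref{thm:conditional}). Conditional limit theorems for sums go back to Steck \cite{S57}; see also \cite{H79, Z80, J01, DT23}. These works give pointwise statements under lattice or smoothness assumptions on the conditioning sum, and the limit is described by linear regression. Our statement holds in mean, and to our knowledge it is the first that needs no such assumption.

Section \ref{sec:rate} concerns rates. For non-singular and for lattice laws with four moments, Theorem \ref{thm:rate} gives
\[
\AW_2(\mu_n, \cN(0,A)) = O(n^{-1/2}).
\]
The rate and the number of moments are those of Bonis' theorem \cite{B20} for the classical distance $\cW_2 \le \AW_2$. What could be said before rests on entropy. Talagrand's inequality holds for $\AW_2$ \cite{T96, BBLZ17}, so the entropic central limit theorem gives convergence when some $\mu_n$ has finite entropy \cite{B86}, and a rate under further moment conditions \cite{BCG13}. That argument does not apply when all the $\mu_n$ have a singular part. Some regularity is necessary for a rate: in contrast with $\cW_2$, convergence can be arbitrarily slow for bounded $X$ (Example \ref{eg:slow}).

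In Section \ref{sec:continuous} we extend \eqref{eqn:main.intro} to continuous time (Theorem \ref{thm:functional}). Unlike in the adapted Donsker theorem of \cite{BBPSZ25}, the processes need not have independent increments, and the enlarged filtration appears in standard models. For diffusions with additive noise and bounded drift, the Gaussian limit carries its natural filtration. For the exponential of an Ornstein--Uhlenbeck process it does not.

\section{Preliminaries} \label{sec:prelim}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm, and $L^p_0$ for the centered elements of $L^p$. Operators on functions act coordinatewise on vectors. Measurability is understood up to null sets.

\subsection{Adapted optimal transport}
A {\it filtered process} $\bX$ is a filtered probability space together with an adapted $\R^d$-valued process $X = (X_t)_{t=1}^N$, which we assume square-integrable. The $\sigma$-algebra at time $0$ is trivial. Let $\bX$ and $\bY$ have filtrations $(\cF_t)$ and $(\cG_t)$. A coupling of the two probability spaces is {\it bicausal} if, for all $t$,
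\[
\cF_N \indep \cG_t \text{ given } \cF_t \qquad \text{and} \qquad \cG_N \indep \cF_t \text{ given } \cG_t.
\]
The infimum of $\|X - Y\|_2$ over bicausal couplings is $\AW_2(\bX, \bY)$. It is a pseudo-metric \cite{BBP26}. A law on $\R^{Nd}$ is identified with the canonical process under that law, equipped with its natural filtration.

We will bound $\AW_2$ by the following quantity. For a centered square-integrable random vector $V$ in $\R^k$ and a $\sigma$-algebra (or random element) $\cA$, set
\[
\delta(V \mid \cA) := \E\big[\cW_2^2\big(\cL(V \mid \cA), \cN(0, \Cov V)\big)\big]^{1/2}.
\]
Optimal plans can be selected measurably \cite[Corollary 5.22]{V09}. Therefore $\delta(V \mid \cA)$ is the minimum of $\|V - G\|_2$ over all $G \sim \cN(0, \Cov V)$, defined on an extension of the probability space, that are independent of $\cA$. In particular, shrinking $\cA$ does not increase it, and $\delta(\Theta V \mid \cA) \le \|\Theta\|_{2 \to 2} \, \delta(V \mid \cA)$ for any matrix $\Theta$.

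Let $\dBW(A, B) := \cW_2(\cN(0,A), \cN(0,B))$. Gelbrich's bound \cite{G90} states that $\dBW(\Cov V, \Cov V') \le \|V - V'\|_2$. It follows that
\begin{equation} \label{eqn:Lipschitz}
\delta(V \mid \cA) \le \delta(V' \mid \cA) + 2\|V - V'\|_2.
\end{equation}

\begin{lemma}[Sequential coupling] \label{lem:coupling}
Let $(\cF_t)_{t=0}^N$ be a filtration, and for $1 \le t \le N$ let $V_t$ be a centered, square-integrable, $\cF_t$-measurable random vector. On another space, let $\zeta_1, \ldots, \zeta_N$ be independent random elements of Polish spaces, and let $\Gamma_t \sim \cN(0, \Cov V_t)$ be a function of $\zeta_t$. Then there is a coupling, bicausal for $(\cF_t)$ and $(\sigma(\zeta_{1:t}))$, under which $\|V_t - \Gamma_t\|_2 = \delta(V_t \mid \cF_{t-1})$ for all $t$.
\end{lemma}
\begin{proof}
Adjoin independent uniform variables $\theta_1, \ldots, \theta_N$ to the first space. Take an $\cF_{t-1}$-measurable optimal plan between $\cL(V_t \mid \cF_{t-1})$ and $\cN(0, \Cov V_t)$. Using $\theta_t$, draw $\Gamma_t$ from its disintegration at $V_t$, and then draw $\zeta_t$ from its conditional law given $\Gamma_t$.

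The variable $\zeta_t$ is $\cF_t \vee \sigma(\theta_t)$-measurable, so $\cF_N \indep \zeta_{1:t}$ given $\cF_t$. Moreover, $\zeta_t$ has the required law and is independent of $\cF_{t-1} \vee \sigma(\theta_{1:t-1})$. Hence the $\zeta_t$ are independent, and $\zeta_{t+1:N}$ is independent of $\cF_t \vee \sigma(\zeta_{1:t})$. This gives the second half of bicausality.
\end{proof}

\subsection{Filtered Gaussian processes}
For a centered filtered process $\bX$, define
\[
\Delta_t X := \E[X \mid \cF_t] - \E[X \mid \cF_{t-1}] \in \R^{Nd}, \qquad C_t(\bX) := \Cov(\Delta_t X).
\]
The vector $\Delta_t X$ lies in $E_t := \{x \in \R^{Nd} : x_s = 0 \text{ for } s < t\}$.

\begin{definition} \label{def:Gaussian}
Let $\mathscr{S}(N,d)$ be the set of tuples $C = (C_1, \ldots, C_N)$, where $C_t$ is a positive semidefinite $Nd \times Nd$ matrix with range in $E_t$. For such $C$, equip $\prod_t E_t$ with the measure $\bigotimes_t \cN(0, C_t)$ and the filtration generated by the coordinates $\Gamma_1, \ldots, \Gamma_N$. The filtered Gaussian process $\bG^C$ is the process $\Gamma_1 + \cdots + \Gamma_N$ on this space.
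\end{definition}

Up to equivalence, these are the centered enlarged processes of \cite{GMWW26}. Those of \cite{GW26} correspond to tuples in which each $C_t$ has rank at most $d$. For them, the equality case below is in \cite[Section 2]{GMWW26}.

\begin{lemma} \label{lem:Gaussian}
For centered filtered processes $\bX$ and $\bY$,
\[
\AW_2^2(\bX, \bY) \ge \sum_{t=1}^N \dBW^2\big(C_t(\bX), C_t(\bY)\big),
\]
with equality when both have the form in Definition \ref{def:Gaussian}. If each $\Delta_t X$ is Gaussian and independent of $\cF_{t-1}$, then $\AW_2(\bX, \bG^{C(\bX)}) = 0$.
\end{lemma}
\begin{proof}
Under a bicausal coupling we have $\E[X \mid \cF_t \vee \cG_t] = \E[X \mid \cF_t]$, and likewise for $Y$. Thus $\|X - Y\|_2^2 = \sum_t \|\Delta_t X - \Delta_t Y\|_2^2$, and Gelbrich's bound applies to each term. For two processes as in Definition \ref{def:Gaussian}, the product of optimal couplings of the coordinates is bicausal and gives equality. The last claim is Lemma \ref{lem:coupling} with $V_t = \Delta_t X$.
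\end{proof}

\section{Collision invariants and the conditional central limit theorem} \label{sec:conditional}
\subsection{The conditional limit theorem}
In this section $(\Xi, \mu)$ is a standard Borel probability space, and $u$ is a Borel map from $\Xi$ to a separable Banach space. Let $\xi_1, \xi_2, \ldots$ be i.i.d.~with law $\mu$. Define
\[
T_n := \sum_{i=1}^n u(\xi_i), \qquad W_n f := \frac{1}{\sqrt{n}} \sum_{i=1}^n f(\xi_i) \quad \text{for } f \in L^2_0(\mu).
\]
The map $W_n$ is an isometry.

\begin{definition}[Collision invariants]
Let $\cH^{(n)}$ be the closed subspace of those $f \in L^2_0(\mu)$ for which $W_n f$ is $\sigma(T_n)$-measurable. The space of collision invariants of $(\mu, u)$ is $\cH := \bigcap_n \cH^{(n)}$. We denote the orthogonal projection onto it by $P$.
\end{definition}

The spaces $\cH^{(n)}$ decrease. Indeed, if $f \in \cH^{(n+1)}$, then $W_n f$ is a function of $(T_n, \xi_{n+1})$, and $\xi_{n+1}$ is independent of $(W_n f, T_n)$.

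\begin{theorem}[Conditional central limit theorem] \label{thm:conditional}
For every $f \in L^2_0(\mu; \R^k)$,
\[
\lim_{n \to \infty} \E\Big[\cW_2^2\Big(\cL(W_n f \mid T_n), \ \cN\big(W_n Pf, \Cov(f - Pf)\big)\Big)\Big] = 0.
\]
\end{theorem}

The proof uses the operators $Q_m$ defined by
\[
(Q_m g)(\xi_1) := \sqrt{m} \, \E\big[\E[W_m g \mid T_m] \mid \xi_1\big].
\]
They also occur in the study of maximal correlation \cite{DKS01, J20}. Each $Q_m$ is bounded on $L^p_0(\mu)$ for $1 \le p \le \infty$. By symmetry in $\xi_1, \ldots, \xi_m$,
\[
\langle f, (I - Q_m) g \rangle_{L^2(\mu)} = \E\big[\Cov(W_m f, W_m g \mid T_m)\big].
\]
Hence $I - Q_m$ is self-adjoint and non-negative on $L^2_0(\mu)$, and its kernel is $\cH^{(m)}$. On its range we have an explicit bound.

\begin{proposition} \label{prop:Stein}
Let $g \in L^4_0(\mu; \R^k)$ and $f = (I - Q_m) g$. If $\Cov f = I$, then for all $n \ge m$,
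\[
\delta(W_n f \mid T_n) \le 13 \sqrt{m/n} \ \|W_m g\|_4 \, \|W_m f\|_4^2.
\]
\end{proposition}

The idea is to let $m$ randomly chosen particles collide, as in Kac's model \cite{K56}: they are resampled subject to keeping their sum. This gives an exchangeable pair that preserves $T_n$. That such pairs can yield conditional limit theorems is noted in \cite{DT23} for lattice variables. To pass from the pair to a $\cW_2$ bound we adapt the smoothing argument of Bonis \cite{B20}, whose setting corresponds to $u = 0$ and $m = 1$.

We recall two known facts. The first is due to Hoeffding \cite{H48}. Let $\Phi$ be a symmetric, centered, square-integrable function of $\xi_1, \ldots, \xi_m$. Let $\overline{\Phi}$ be the average of $\Phi(\xi_B)$ over all $m$-element subsets $B$ of $\{1, \ldots, n\}$, where $\xi_B = (\xi_i)_{i \in B}$. Then
\begin{equation} \label{eqn:Hoeffding}
\|\overline{\Phi}\|_2 \le \sqrt{\frac{m}{n}} \, \|\Phi\|_2, \qquad \text{and} \qquad \|\overline{\Phi}\|_2 \le \frac{m}{n} \|\Phi\|_2 \ \text{ if } \E[\Phi \mid \xi_1] = 0.
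\end{equation}
Indeed, averaging multiplies the variance of the $j$-th Hoeffding component by $\binom{m}{j} / \binom{n}{j} \le (m/n)^j$.

For the second, let $W$ be a square-integrable random vector and $Z$ an independent standard Gaussian vector. Then
\begin{equation} \label{eqn:OV}
\cW_2\big(\cL(W), \cN(0,I)\big) \le \int_0^\infty \big\|\E[W - Z/s \mid W + sZ]\big\|_2 \, w(s) \, \dd s,
\end{equation}
where $w(s) = s(1 + s^2)^{-3/2}$. This is the Otto--Villani bound \cite[Lemma 2]{OV00} of $\cW_2$ by the time integral of the square root of the Fisher information along the Ornstein--Uhlenbeck flow. We have substituted $s^2 = e^{2t} - 1$ and used that the relative score at time $t$ is $e^{-t} \E[W - Z/s \mid W + sZ]$; see \cite[Section 4]{B20}. Note that
\begin{equation} \label{eqn:weight}
\int_0^\infty w(s) \, \dd s = \int_0^\infty \frac{w(s)}{s} \, \dd s = 1 \qquad \text{and} \qquad w(s) \le s.
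\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Stein}]
Put $\lambda = \sqrt{m/n}$, $\alpha = \|W_m g\|_4$, $\beta = \|W_m f\|_4 \ge 1$, $W = W_n f$ and $\xi = (\xi_1, \ldots, \xi_n)$.

{\it Step 1: the collision.} Let $B$ be a uniform $m$-element subset of $\{1, \ldots, n\}$, independent of $\xi$. Obtain $\xi'$ from $\xi$ by redrawing $\xi_B$ from its conditional law given $\sum_{i \in B} u(\xi_i)$. Given $B$, the pair $(\xi, \xi')$ is exchangeable, and both configurations have the same value of $T_n$. Define
\[
a = \frac{1}{\sqrt{m}} \sum_{i \in B} \big(g(\xi_i') - g(\xi_i)\big), \qquad b = \frac{1}{\sqrt{m}} \sum_{i \in B} \big(f(\xi_i') - f(\xi_i)\big).
\]
Then $\|a\|_4 \le 2\alpha$ and $\|b\|_4 \le 2\beta$. Exchanging $\xi$ and $\xi'$ maps $(a, b, W, T_n)$ to $(-a, -b, W + \lambda b, T_n)$.

Let $\Phi = W_m g - \E[W_m g \mid T_m]$, so that $\E[a \mid \xi] = -\overline{\Phi}$. We have $\E[\Phi \mid \xi_1] = f(\xi_1)/\sqrt{m}$. Thus $W_m f$ is the first Hoeffding component of $\Phi$, and $\|\Phi - W_m f\|_2 \le \|\Phi\|_2 \le \alpha$. Since $\overline{W_m f} = \lambda W$, the second bound in \eqref{eqn:Hoeffding} gives
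\begin{equation} \label{eqn:regression}
W = R - \lambda^{-1} \E[a \mid \xi], \qquad \text{with } \|R\|_2 \le \lambda \alpha.
\end{equation}
As $\xi_B$ and $\xi_B'$ are conditionally i.i.d.~given their common sum, we also have
\begin{equation} \label{eqn:covariance}
\E[a b^{\intercal}] = 2 \E\big[\Phi \, (W_m f)^{\intercal}\big] = 2 \Cov f = 2I.
\end{equation}

{\it Step 2: the conditional score.} Fix $s > 0$ and a standard Gaussian vector $Z$ independent of everything else. Set
\[
\cA = \sigma(T_n, W + sZ), \qquad v = \lambda b / s, \qquad \chi = \one_{\{|v| \le 1\}}, \qquad \cE = e^{v \cdot Z - |v|^2/2}.
\]
For bounded Borel $\varphi$, a Gaussian shift followed by exchangeability yields
\begin{align*}
\E[a \chi \cE \varphi(T_n, W + sZ)] &= \E[a \chi \varphi(T_n, W + \lambda b + sZ)] \\
&= -\E[a \chi \varphi(T_n, W + sZ)].
\end{align*}
So $\E[a \chi (1 + \cE) \mid \cA] = 0$. Define
\[
\kappa := \tfrac12 a \chi (1 + \cE) - a = \tfrac12 a \chi (\cE - 1) - a(1 - \chi).
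\]
Then $\E[\kappa \mid \cA] = -\E[a \mid \cA]$. Since $\cA \subset \sigma(\xi, Z)$, \eqref{eqn:regression} shows that
\[
\rho_s := \E[W - Z/s \mid \cA] = \E[R + \lambda^{-1} \kappa - Z/s \mid \cA].
\]
Consequently,
\begin{equation} \label{eqn:three.terms}
\|\rho_s\|_2 \le \lambda \alpha + \frac{1}{\lambda} \big\|\E[\kappa \mid \xi, Z] - \E[\kappa \mid Z]\big\|_2 + \frac{1}{\lambda} \big\|\E[\kappa \mid Z] - \lambda Z/s\big\|_2.
\end{equation}

{\it Step 3: the two error terms.} For fixed $Z$, the variable $\E[\kappa \mid \xi, Z]$ is the average over $B$ of a symmetric function of $\xi_B$. By \eqref{eqn:Hoeffding}, the second term in \eqref{eqn:three.terms} is at most $\|\kappa\|_2$. Integrating $(\cE - 1)^2$ over $Z$ gives $e^{|v|^2} - 1$, which is at most $2|v|^2$ when $|v| \le 1$. Therefore
\[
\|\kappa\|_2 \le \big\| |a| |v| \big\|_2 \le 4 \lambda \alpha \beta / s.
\]

For the third term, \eqref{eqn:covariance} gives $\lambda Z/s = \frac12 \E[a (v \cdot Z) \mid Z]$. Let $q = \frac12((v \cdot Z)^2 - |v|^2)$. Because $(a, v)$ and $(-a, -v)$ have the same law, $\E[a(1 - \chi)] = 0$ and $\E[a \chi q \mid Z] = 0$. Hence
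\[
\E[\kappa \mid Z] - \frac{\lambda Z}{s} = \frac12 \E\Big[a \big\{\chi (\cE - 1 - v \cdot Z - q) - (1 - \chi) \, v \cdot Z \big\} \Bigm| Z\Big].
\]
For fixed $v$ with $|v| \le 1$, the Hermite expansion of $\cE$ shows that $\cE - 1 - v \cdot Z - q$ has second moment $\sum_{j \ge 3} |v|^{2j}/j! \le |v|^6$. By Minkowski's inequality, the third term in \eqref{eqn:three.terms} is thus at most $(2\lambda)^{-1} \E[|a| \min(|v|^3, |v|)]$. Moreover, as $v = \lambda b/s$,
\[
\int_0^\infty \min(|v|^3, |v|) \, s \, \dd s = 2 \lambda^2 |b|^2.
\]

{\it Step 4: conclusion.} Apply \eqref{eqn:OV} conditionally on $T_n$. By Minkowski's inequality and \eqref{eqn:weight},
\[
\delta(W \mid T_n) \le \int_0^\infty \|\rho_s\|_2 \, w(s) \, \dd s \le \lambda \big(\alpha + 4 \alpha \beta + \E[|a| |b|^2]\big) \le 13 \lambda \alpha \beta^2. \qedhere
\]
\end{proof}

\begin{corollary} \label{cor:range}
If $f = (I - Q_m) g$ with $g \in L^4_0(\mu; \R^k)$, then $\delta(W_n f \mid T_n) = O(n^{-1/2})$.
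\end{corollary}
\begin{proof}
We may assume $f \ne 0$. Choose matrices $\Theta$ and $\Theta'$ such that $\Cov(\Theta f)$ is an identity matrix and $f = \Theta' \Theta f$. Now apply Proposition \ref{prop:Stein} to $\Theta g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conditional}]
Since $W_n Pf$ is $\sigma(T_n)$-measurable, the expectation in the theorem equals $\delta(W_n(f - Pf) \mid T_n)^2$. So we may assume $Pf = 0$.

The closure of the range of $I - Q_m$ is $(\cH^{(m)})^{\perp}$. These spaces increase with $m$, and their union is dense in $\cH^{\perp}$. Bounded functions are dense in $L^2_0(\mu)$. Given $\varepsilon > 0$, we can therefore find $m$ and a bounded centered $g$ with $\|f - (I - Q_m) g\|_2 \le \varepsilon$. By \eqref{eqn:Lipschitz} and Corollary \ref{cor:range}, $\limsup_n \delta(W_n f \mid T_n) \le 2\varepsilon$.
\end{proof}

\subsection{Computing the invariants}
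Suppose now that $U = u(\xi_1)$ is a square-integrable vector in $\R^r$ with law $\nu$. Every collision invariant is a function of $U$, since $\cH \subset \cH^{(1)}$. Every centered affine function of $U$ is a collision invariant. We call $\nu$ {\it spread out} if some convolution power $\nu^{*m}$ has a non-zero absolutely continuous part, and {\it lattice} if it is carried by a coset of a discrete subgroup of $\R^r$.

\begin{proposition} \label{prop:invariants} { \ }
\begin{itemize}
\item[(i)] Let $\nu$ be purely atomic, and let $u_0$ be an atom. Then $\cH$ consists of the elements of $L^2_0(\mu)$ of the form $c + \phi(U - u_0)$, where $\phi$ is an additive real function on the group generated by the differences of the atoms.
\item[(ii)] If $\nu$ is lattice or spread out, then $\cH$ consists of the centered affine functions of $U$.
\item[(iii)] If $\nu$ is carried by a Borel set that is linearly independent over $\mathbb{Q}$, then $\cH$ contains all centered square-integrable functions of $U$.
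\end{itemize}
\end{proposition}
\begin{proof}
(i) Such functions are clearly invariants. Conversely, let $F(U) \in \cH$, and suppose $\sum_i n_i (u_i - u_0) = 0$ for atoms $u_i$ and integers $n_i$. Rearranging gives two lists of atoms with the same length and the same sum. Both have positive probability, so $\sum_i n_i (F(u_i) - F(u_0)) = 0$. Thus $u_i - u_0 \mapsto F(u_i) - F(u_0)$ extends to an additive map.

(ii) A discrete subgroup of $\R^r$ has a basis that is linearly independent over $\R$, so the lattice case follows from (i). Let $\nu$ be spread out, let $f \in \cH$, and write $\sum_{i \le n} f(\xi_i) = \psi_n(T_n)$. Then
\begin{equation} \label{eqn:Cauchy}
\psi_j(x) + \psi_l(y) = \psi_{j+l}(x + y) \quad \text{for } \nu^{*j} \otimes \nu^{*l}\text{-a.e. } (x,y).
\end{equation}
The convolution of two bounded integrable functions is continuous. Hence some $\nu^{*m}$ dominates a positive multiple of Lebesgue measure on an open ball $O$, and $\psi_m \in L^2(O)$. By \eqref{eqn:Cauchy}, the distribution $\psi_m(x) + \psi_m(y)$ on $O \times O$ is annihilated by $\nabla_x - \nabla_y$. So $\psi_m$ is affine a.e.~on $O$.

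Subtracting from $f$ an affine function of $U$, which preserves \eqref{eqn:Cauchy}, we may assume $\psi_m = 0$ a.e.~on $O$. Then $\psi_{lm} = 0$ a.e.~on $lO = O + \cdots + O$, for every $l$. For $\nu^{*m}$-a.e.~$x$ and every $l$, \eqref{eqn:Cauchy} now gives $\psi_m(x) = \psi_{(l+1)m}(x + y)$ for Lebesgue-a.e.~$y \in lO$. When $l$ is large, the open balls $x + lO$ and $(l+1)O$ intersect, so $\psi_m(x) = 0$. Thus $\sum_{i \le m} f(\xi_i) = 0$ a.s., which forces $f = 0$.

(iii) The sum is injective on lexicographically ordered $n$-tuples from such a set. By the Lusin--Souslin theorem, the unordered sample is a Borel function of $T_n$.
\end{proof}

\section{Adapted central limit theorem} \label{sec:CLT}
We return to \eqref{eqn:Sn}. Take $\Xi = \R^{Nd}$ and $\xi_i = X^i$, and regard $X$ as the identity map of $\Xi$, so that $S_n = W_n X$. Let $\cH_t$ be the space of collision invariants for $u(x) = x_{1:t}$, and let $P_t$ be the projection onto it. Then $\{0\} = \cH_0 \subset \cdots \subset \cH_N$, and $\cH_t$ contains the coordinates of $X_{1:t}$. Define
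\[
f_t := (P_t - P_{t-1}) X, \qquad C^{\mu}_t := \Cov f_t.
\]
We have $X = \sum_t f_t$, and $f_t$ takes values in $E_t$. Hence $C^{\mu} \in \mathscr{S}(N,d)$.

\begin{theorem}[Adapted central limit theorem] \label{thm:CLT}
For every centered law $\mu$ on $\R^{Nd}$ with finite second moment,
\[
\lim_{n \to \infty} \AW_2\big(\mu_n, \bG^{C^{\mu}}\big) = 0.
\]
\end{theorem}
\begin{proof}
Let $(\cF^n_t)$ be the natural filtration of $S_n$. The coordinates of $f_t$ lie in $\cH_t$, so $W_n f_t$ is $\cF^n_t$-measurable. In particular, it may be viewed as a random vector on the canonical space of $\mu_n$. Since $S_n = \sum_t W_n f_t$, Lemma \ref{lem:coupling} gives
\begin{equation} \label{eqn:master}
\AW_2\big(\mu_n, \bG^{C^{\mu}}\big) \le \sum_{t=1}^N \delta(W_n f_t \mid \cF^n_{t-1}).
\end{equation}
As $P_{t-1} f_t = 0$, each term tends to zero by Theorem \ref{thm:conditional}.
\end{proof}

Thus every $\AW_2$-continuous quantity, such as the value of an optimal stopping problem with Lipschitz reward \cite{BBP26}, converges to its value for $\bG^{C^{\mu}}$. We next determine when this limit is the usual one. Let $\Pi_t$ be the projection in $L^2_0(\mu)$ onto the span of the coordinates of $X_{1:t}$. Call $\mu$ {\it regular} if, for each $t < N$, the law of $X_{1:t}$ is spread out or lattice.

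\begin{corollary} \label{cor:classical}
We have $\AW_2(\mu_n, \cN(0,A)) \to 0$ if and only if $P_t X = \Pi_t X$ for all $t$. This is the case whenever $\mu$ is regular.
\end{corollary}
\begin{proof}
The matrices $D_t = \Cov((\Pi_t - \Pi_{t-1})X)$ depend only on $A$, and Gaussian conditional expectations are linear regressions. By Lemma \ref{lem:Gaussian}, $\cN(0,A)$ is at distance zero from $\bG^D$. By the same lemma and Theorem \ref{thm:CLT}, it is the limit if and only if $C^{\mu} = D$. If $C^{\mu} = D$, summing traces up to time $t$ gives $\|P_t X\|_2 = \|\Pi_t X\|_2$. Since $\Pi_t = \Pi_t P_t$, this means $P_t X = \Pi_t X$. The converse is clear. The last claim follows from Proposition \ref{prop:invariants}(ii) and $P_N X = \Pi_N X = X$.
\end{proof}

\begin{example}
For \eqref{eqn:three.point} we have $P_1 X = X$, so $C^{\mu} = (A, 0)$ with $A$ of rank two. For a Gaussian law on $\R^2$ with its natural filtration, $C_1$ has rank at most one. By Lemma \ref{lem:Gaussian}, the limit is at positive distance from the set of all Gaussian laws.
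\end{example}

\begin{example} \label{eg:Cramer}
Rudin \cite{R60} constructed a compact, rationally independent subset of $\R$ that carries a probability measure whose Fourier transform vanishes at infinity. Let $U$ have this law, let $Z \sim \cN(0,1)$ be independent of $U$, and let $X$ be $(U, U^2 + Z)$ minus its mean. Approximating $e^{ibx^2}$ on the support by trigonometric polynomials, uniformly for bounded $b$, we see that the characteristic function of $X$ vanishes at infinity. So $\mu$ satisfies Cram\'er's condition and has all moments. Yet $P_1 X_2 = U^2 - \E U^2$ by Proposition \ref{prop:invariants}(iii), and $\mu_n$ does not converge to $\cN(0,A)$ in $\AW_2$.
\end{example}

The tuples in the next result are dense in $\mathscr{S}(N,d)$. Hence no smaller closed class could serve in Theorem \ref{thm:CLT}.

\begin{proposition}[Attainable limits] \label{prop:realization}
Let $C \in \mathscr{S}(N,d)$. Suppose that for each $t$, either $C_t = 0$ or the $(t,t)$-th $d \times d$ block of $C_t$ is non-zero. Then $C = C^{\mu}$ for some finitely supported $\mu$.
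\end{proposition}
\begin{proof}
Let $\epsilon_1, \ldots, \epsilon_N$ be independent and uniform on $\{\pm 1\}^{Nd}$. If $C_t = 0$, put $Y^{(t)} = 0$. Otherwise $C_t^{1/2}$ has a non-zero row $v$ belonging to time $t$. Choose an orthogonal matrix $O_t$ such that the entries of $vO_t$ are rationally independent, and put $Y^{(t)} = C_t^{1/2} O_t \epsilon_t \in E_t$. Any sum of copies of $Y^{(t)}$ is then determined by its value at time $t$.

Let $X = \sum_t Y^{(t)}$. By induction on $t$, the sum of $n$ copies of $X_{1:t}$ determines the corresponding sums of $Y^{(1)}, \ldots, Y^{(t)}$. So the coordinates of $Y^{(t)}$ lie in $\cH_t$. They are orthogonal to $\cH_{t-1}$, because $Y^{(t)}$ is independent of $X_{1:t-1}$. Hence $f_t = Y^{(t)}$.
\end{proof}

\begin{remark}
It is shown in \cite[Section 7]{GW26} that the adapted analogue of Gelbrich's bound fails. Suppose that $A$ and $B$ have non-zero first diagonal blocks, and realize $(A, 0, \ldots, 0)$ and $(B, 0, \ldots, 0)$ by laws $\mu$ and $\nu$ as above. Then $\mu_n$ and $\nu_n$ have covariances $A$ and $B$, and $\AW_2(\mu_n, \nu_n) \to \dBW(A,B)$. So no lower bound in terms of these covariances alone improves on the classical one.
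\end{remark}

\section{Rate of convergence} \label{sec:rate}
In this section, implied constants may depend on the law of the summands but not on $n$.

\begin{theorem}[Optimal rate] \label{thm:rate}
Let $\mu$ be a centered law on $\R^{Nd}$.
\begin{itemize}
\item[(i)] If $\mu$ is regular and has finite fourth moment, then $\AW_2(\mu_n, \cN(0,A)) = O(n^{-1/2})$.
\item[(ii)] If $\mu$ is finitely supported, then $\AW_2(\mu_n, \bG^{C^{\mu}}) = O(n^{-1/2})$.
\end{itemize}
\end{theorem}

The order cannot be improved. If one coordinate of $X$ is non-constant and lattice, the same coordinate of $S_n$ lives on a grid of mesh proportional to $n^{-1/2}$, and already $\cW_2$ is at least of this order.

We use the notation of Section \ref{sec:conditional}, with $U = u(\xi_1) \in \R^r$. The next two lemmas are proved in the appendix.

\begin{lemma} \label{lem:Fredholm}
Let $U$ be bounded, and either spread out or finitely valued. Then for large $m$, every $f \in L^{\infty}_0(\mu)$ orthogonal to $\cH$ equals $(I - Q_m) g$ for some $g \in L^{\infty}_0(\mu)$.
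\end{lemma}

\begin{lemma} \label{lem:component}
Let $\nu$ be a compactly supported law on $\R^r$ such that no non-zero polynomial of degree at most $r + 6$ vanishes on its support. Suppose that either
\begin{itemize}
\item[(a)] $\nu$ has a non-zero absolutely continuous part, and put $\Lambda = \R^r$; or
\item[(b)] $\nu$ is carried by $\Lambda = \Z^r$, and the differences of its atoms generate $\Z^r$.
\end{itemize}
Then there are $\sigma > 0$, a finitely supported law $\eta$, and Markov kernels $K_j$ from $\R^r$ to $\Lambda$ commuting with translations by $\Lambda$, such that
\[
\big\| \nu^{*j} - \big(\eta^{*j} * \cN(0, j\sigma^2 I)\big) K_j \big\|_{\mathrm{TV}} = O(j^{-2}).
\]
\end{lemma}

\begin{proposition} \label{prop:conditional.rate}
Let $U$ be spread out or lattice, with finite fourth moment. If $f \in L^4_0(\mu; \R^k)$ is uncorrelated with $U$, then $\delta(W_n f \mid T_n) = O(n^{-1/2})$.
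\end{proposition}
\begin{proof}
We split off a bounded part of $\mu$. It supplies independent Gaussian noise in both sums, and this noise turns an unconditional estimate into a conditional one.

{\it Step 1: reductions.} If $U$ is constant, then $Q_1 = 0$ and Corollary \ref{cor:range} applies. This case, which is due to Bonis, says:
\begin{itemize}
\item[$(*)$] An unnormalized sum of i.i.d.~vectors with finite fourth moment stays within bounded $\cW_2$-distance of the Gaussian law with the same mean and covariance.
\end{itemize}
Let $U$ be non-constant. As in Corollary \ref{cor:range}, we may assume $\Cov f = I$. In the lattice case, after an affine change of coordinates (which may lower $r$), $U$ takes values in $\Z^r$ and the differences of its atoms generate $\Z^r$.

We may also group the $\xi_i$ into blocks of a fixed length $m$, replacing $(U, f)$ by $(T_m, W_m f)$. Indeed, the fewer than $m$ remaining variables can be conditioned on, and they contribute $O(n^{-1/2})$ by \eqref{eqn:Lipschitz}. In the spread out case, we arrange in this way that $U$ has a non-zero absolutely continuous part. In the lattice case, we arrange that its support contains a non-degenerate affine image of $\{0, \ldots, r+6\}^r$. In both cases no non-zero polynomial of degree at most $r + 6$ vanishes on the support.

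{\it Step 2: splitting.} Let $\mathcal{V} \subset L^1(\mu)$ be the finite-dimensional space of polynomials of degree at most two in $(U, f)$. Let $\Xi_R = \{|U| + |f| \le R\}$, and fix $R_0$ such that no non-zero element of $\mathcal{V}$ vanishes a.e.~on $\Xi_{R_0}$. For $R > R_0$ there is a unique $p_R \in \mathcal{V}$ with
\[
\int_{\Xi_{R_0}} p_R \, \psi \, \dd\mu = \int_{\Xi \setminus \Xi_R} \psi \, \dd\mu \quad \text{for all } \psi \in \mathcal{V}.
\]
As $R \to \infty$, $p_R \to 0$ uniformly on $\Xi_{R_0}$. So for large $R$, the function $\varrho = \one_{\Xi_R} + p_R \one_{\Xi_{R_0}}$ lies in $[\frac12, \frac32]$ on $\Xi_R$. Then $\mu' = \varrho \mu$ and $\mu'' = (2 - \varrho)\mu$ are probability measures with average $\mu$. Under each of them, $(U, f)$ has the same mean and covariance as under $\mu$. For $R$ large, the law of $U$ under $\mu'$ satisfies the hypotheses of Lemma \ref{lem:component}.

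Generate each $\xi_i$ from $\mu'$ or $\mu''$ according to a fair coin. Conditioning on the coins as well can only increase $\delta$, and given the coins $W_n f$ is still centered with covariance $I$. Let $j$ be the number of draws from $\mu'$. The event $j < n/4$ has exponentially small probability, and the conditional value of $\delta^2$ is always at most $2k$. We may thus fix coins with $j \ge n/4$. All bounds below are uniform in such $j$. Write $T_n = T' + T''$ and $W_n f = W' + W''$ for the contributions of the two groups.

{\it Step 3: extracting the noise.} By Proposition \ref{prop:invariants}(ii), $f$ is orthogonal to the collision invariants of $(\mu', u)$. By Lemma \ref{lem:Fredholm} and Corollary \ref{cor:range}, there is a standard Gaussian vector $Z$ such that $\|W' - \sqrt{j/n} \, Z\|_2 = O(n^{-1/2})$ and $Z$, $T'$, $(T'', W'')$ are independent. By \eqref{eqn:Lipschitz}, it suffices to bound $\delta(V \mid T' + T'')$, where
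\[
V := \sqrt{j/n} \, Z + W''.
\]

Apply Lemma \ref{lem:component}. Take independent $Y \sim \eta^{*j}$ and $Z' \sim \cN(0,I)$, and draw $\hat{T}'$ from $K_j(Y + \sigma \sqrt{j} Z', \cdot)$. Couple these with $T'$, independently of $(Z, T'', W'')$, so that $\varepsilon := \bP(T' \ne \hat{T}') = O(n^{-2})$. Put
\[
\hat{T} = \hat{T}' + T'', \qquad \tilde{T} = Y + \sigma \sqrt{j} Z' + T''.
\]
Since $T'' \in \Lambda$, the conditional law of $\hat{T}$ given $(V, \tilde{T})$ is $K_j(\tilde{T}, \cdot)$. Hence
\[
\delta(V \mid \hat{T}) \le \delta(V \mid \hat{T}, \tilde{T}) = \delta(V \mid \tilde{T}).
\]
Let $G$ attain $\delta(V \mid \hat{T})$. The law of $(T' + T'', G)$ is within $2\varepsilon$ in total variation of the product of its marginals. A maximal coupling, conditionally on $T' + T''$, gives a standard Gaussian $G'$ independent of $T' + T''$ with $\bP(G \ne G') \le 2\varepsilon$. By H\"older's inequality, $\|G - G'\|_2 = O(\varepsilon^{1/4})$. Therefore
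\[
\delta(V \mid T' + T'') \le \delta(V \mid \tilde{T}) + O(n^{-1/2}).
\]

{\it Step 4: smoothing.} We have
\[
\big(\tilde{T}/\sqrt{n}, \ V\big) = \big((Y + T'')/\sqrt{n}, \ W''\big) + \sqrt{j/n} \, (\sigma Z', Z).
\]
By $(*)$, the first summand is within $O(n^{-1/2})$ in $\cW_2$ of the Gaussian law with the same mean and covariance. The two components of this Gaussian law are independent, because $T''$ and $W''$ are uncorrelated. The second summand is an independent Gaussian vector, whose law $\gamma$ has covariance at least $cI$ for a constant $c > 0$.

By joint convexity, relative entropy satisfies $H(\pi * \gamma \mid \pi' * \gamma) \le \cW_2^2(\pi, \pi')/(2c)$ for any laws $\pi$ and $\pi'$. So the law of $(\tilde{T}/\sqrt{n}, V)$ has relative entropy $O(1/n)$ with respect to a product measure whose second factor is $\cN(0,I)$. Talagrand's inequality $\cW_2^2(\cdot, \cN(0,I)) \le 2H(\cdot \mid \cN(0,I))$ \cite{T96} and the chain rule give
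\[
\delta(V \mid \tilde{T})^2 \le 2 \E\big[H\big(\cL(V \mid \tilde{T}) \mid \cN(0,I)\big)\big] = O(1/n). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We bound the terms of \eqref{eqn:master}. In case (i), by Corollary \ref{cor:classical} the limit is $\cN(0,A)$ and $f_t = (\Pi_t - \Pi_{t-1})X$. This vector is in $L^4$ and is uncorrelated with $X_{1:t-1}$, so Proposition \ref{prop:conditional.rate} applies. In case (ii), $f_t$ is bounded and orthogonal to $\cH_{t-1}$, and we use Lemma \ref{lem:Fredholm} and Corollary \ref{cor:range}.
\end{proof}

For general laws there is no rate, even if $X$ is bounded and the limit is $\cN(0,A)$.

\begin{example} \label{eg:slow}
Let $N = 2$ and $d = 1$. Let $J$ be an unbounded random prime, let $\epsilon$ be an independent symmetric sign, and put $X = (\epsilon/J, \epsilon)$. Additive real functions on a subgroup of $\mathbb{Q}$ are linear. So $\AW_2(\mu_n, \cN(0,A)) \to 0$ by Proposition \ref{prop:invariants}(i) and Corollary \ref{cor:classical}.

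The sum of $n$ copies of $X_1$ is $\sum_p s_p/p$, where $s_p$ is the sum of the signs attached to the prime $p$. It determines $s_p$ modulo $p$, and hence $s_p$ itself when $p > 2n$. Thus $W_n h$ is $\cF^n_1$-measurable for $h = \epsilon \one_{\{J > 2n\}}$. Write $\Pi_1 X_2 = \theta X_1$ and $f = X_2 - \theta X_1$. For $n \ge \theta$,
\[
\big\|\E[W_n f \mid \cF^n_1]\big\|_2 \ge \frac{\langle f, h \rangle}{\|h\|_2} \ge \frac12 \bP(J > 2n)^{1/2}.
\]
Under any bicausal coupling of $S_n$ with $G \sim \cN(0,A)$, we have $\E[G_2 - \theta G_1 \mid \cF^n_1] = 0$. It follows that
\[
\AW_2(\mu_n, \cN(0,A)) \ge \frac{\bP(J > 2n)^{1/2}}{2\sqrt{1 + \theta^2}},
\]
which tends to zero as slowly as we like for a suitable law of $J$.
\end{example}

\section{Continuous time} \label{sec:continuous}
We now consider continuous processes on $[0,1]$, with the uniform norm $|\cdot|_{\infty}$ on paths. Filtrations satisfy the usual conditions and are constant after time $1$. Following \cite{BBPSZ25}, a coupling is {\it $\varepsilon$-bicausal} if, for all $t$,
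\[
\cF_1 \indep \cG_t \text{ given } \cF_{t + \varepsilon} \qquad \text{and} \qquad \cG_1 \indep \cF_t \text{ given } \cG_{t + \varepsilon}.
\]
The distance $\AW_2$ is the infimum of $\varepsilon + \E[|X - Y|_{\infty}^2]^{1/2}$ over $\varepsilon > 0$ and $\varepsilon$-bicausal couplings.

Let $\mu$ be a centered law on $\Xi = C([0,1]; \R^d)$ with $\E |X|_{\infty}^2 < \infty$. Suppose that $\mu_n$ converges weakly on $\Xi$, necessarily to a Gaussian law. By Kolmogorov's criterion, this holds for instance if $\E|X_t - X_s|^4 \le c|t - s|^2$, which covers both examples below.

Let $\cH_t$ be the space of collision invariants for $u(x) = x|_{[0,t]}$, with projection $P_t$. Let $(\mathsf{W}h)_{h \in \cH_1}$ be an isonormal Gaussian process, and let $G$ be a continuous version of $(\mathsf{W}X_t)_{t \in [0,1]}$. We denote by $\bG^{\mu}$ the process $G$ equipped with the usual augmentation $(\cG_t)$ of $\cG^{\circ}_t = \sigma(\mathsf{W}h : h \in \cH_t)$.

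\begin{theorem}[Adapted functional central limit theorem] \label{thm:functional}
Under these assumptions, $\AW_2(\mu_n, \bG^{\mu}) \to 0$.
\end{theorem}
\begin{proof}
Fix $N$, and let $f = (X_0, X_{1/N}, \ldots, X_1)$. Put $\mathcal{K}_0 = \{0\}$ and $\mathcal{K}_j = \cH_{j/N}$ for $1 \le j \le N$. Let $f_j$ be the projection of $f$ onto $\mathcal{K}_j \ominus \mathcal{K}_{j-1}$, and let $\zeta_j$ list the values of $\mathsf{W}$ on an orthonormal basis of that space. The $\zeta_j$ are independent, and $\sigma(\zeta_{1:j}) = \cG^{\circ}_{j/N}$.

Let $(\cF^{\circ}_t)$ be the raw filtration of $S_n$, and $(\cF_t)$ its usual augmentation. Apply Lemma \ref{lem:coupling} to $(\cF^{\circ}_{j/N})_{j=1}^N$, preceded by the trivial $\sigma$-algebra, with $V_j = W_n f_j$ and $\Gamma_j = \mathsf{W}f_j$. By Theorem \ref{thm:conditional}, the resulting couplings satisfy $\|W_n f - \mathsf{W}f\|_2 \to 0$.

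These couplings are $(1/N)$-bicausal. Indeed, for $t < 1$ choose $j$ with $t < j/N \le t + 1/N$. Then $\cG_t \subset \cG^{\circ}_{j/N}$ and $\cF^{\circ}_{j/N} \subset \cF_{t + 1/N} \subset \cF_1$. So the conditional independence of $\cF_1$ and $\cG^{\circ}_{j/N}$ given $\cF^{\circ}_{j/N}$ implies that of $\cF_1$ and $\cG_t$ given $\cF_{t + 1/N}$. The other half is symmetric.

Let $I_N$ denote linear interpolation on the grid. Weak convergence and $\E|X|_{\infty}^2 < \infty$ imply that the variables $|S_n|_{\infty}^2$ are uniformly integrable \cite{AG79}. Hence $\E|S_n - I_N S_n|_{\infty}^2 \to \E|G - I_N G|_{\infty}^2$. Since $|I_N S_n - I_N G|_{\infty} \le |W_n f - \mathsf{W}f|$, we obtain
\[
\limsup_{n \to \infty} \AW_2(\mu_n, \bG^{\mu}) \le \frac{1}{N} + 2 \E\big[|G - I_N G|_{\infty}^2\big]^{1/2}.
\]
The right hand side tends to zero as $N \to \infty$.
\end{proof}

Let $\Pi_t$ be the projection onto the closed span of the coordinates of $X_s$, $s \le t$. If $P_t = \Pi_t$ for all $t$, then $\bG^{\mu}$ is $G$ with its natural filtration.

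\begin{example}[Additive noise]
Let $\dd Y_t = b(t, Y) \, \dd t + \dd B_t$ with $Y_0 = 0$, where $B$ is a Brownian motion and $b$ is bounded and progressively measurable. Put $X = Y - \E Y$. We claim that $P_t = \Pi_t$.

The law of $Y|_{[0,t]}$ is equivalent to Wiener measure $\gamma$. If $F(Y|_{[0,t]}) \in \cH_t$, then $F(x) + F(y)$ is $\gamma \otimes \gamma$-a.e.~a function of $x + y$. For a Cameron--Martin path $h$, quasi-invariance gives $F(x + h) + F(y - h) = F(x) + F(y)$ a.e. So $F(x + h) - F(x)$ is a.e.~equal to a constant $c(h)$. The map $c$ is additive. It is also continuous, since Cameron--Martin shifts act continuously in $\gamma$-probability. Thus $c(h) = \int_0^t \phi \cdot \dd h$ for some $\phi \in L^2([0,t]; \R^d)$.

The function $F(x) - \int_0^t \phi \cdot \dd x$ is invariant under all Cameron--Martin shifts, so it is constant by the zero--one law \cite[Section 2.5]{B98}. As $b$ is bounded, approximating $\phi$ by step functions shows that $F(Y|_{[0,t]})$ is in the range of $\Pi_t$.
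\end{example}

\begin{example}[Exponential Ornstein--Uhlenbeck process]
Let $Y$ be the stationary solution of $\dd Y = -Y \dd t + \sqrt{2} \, \dd B$. In terms of the Hermite polynomials $\mathrm{He}_k$, put
\[
X_t = e^{Y_t - 1/2} - 1 = \sum_{k \ge 1} \frac{\mathrm{He}_k(Y_t)}{k!}.
\]
For independent copies $Y^1, \ldots, Y^n$, the power sums $p_k = \sum_i e^{kY^i}$ satisfy $\dd \langle p_1, p_k \rangle = 2k \, p_{k+1} \, \dd t$. By induction, for $t > 0$ the path of $S_n$ on $[0,t]$ determines every $p_k$ on $[0,t]$, and hence the unordered family $Y^1_t, \ldots, Y^n_t$. So $\cH_t$ contains all centered square-integrable functions of $Y_t$. For $0 < t < 1$ and $\alpha = e^{-(1-t)}$, it follows that
\[
P_t X_1 = \E[X_1 \mid Y_s, \, s \le t] = \sum_{k \ge 1} \alpha^k \frac{\mathrm{He}_k(Y_t)}{k!}.
\]

This is not in the range of $\Pi_t$. Otherwise $\int X_s \, \ell_j(\dd s) \to P_t X_1$ for some finitely supported signed measures $\ell_j$. Projecting on the $k$-th chaos gives $\ell_j \to \alpha^k \delta_t$ in the norm whose square is
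\[
\iint e^{-k|s - s'|} \, \ell(\dd s) \, \ell(\dd s') = \frac{1}{\pi} \int \frac{k}{k^2 + \omega^2} \, |\hat{\ell}(\omega)|^2 \, \dd \omega.
\]
These norms are equivalent for $k = 1$ and $k = 2$. Hence $\alpha = \alpha^2$, a contradiction. We conclude that $\|P_t X_1\|_2 > \|\Pi_t X_1\|_2$ for $0 < t < 1$.

Now give $G$ its natural filtration, and take an $\varepsilon$-bicausal coupling with $S_n$. Then
\[
\|\E[G_1 \mid \cF_t]\|_2 \le \|\Pi_{t + 2\varepsilon} X_1\|_2, \qquad \|\E[(S_n)_1 \mid \cF_t]\|_2 \ge \|P_t X_1\|_2.
\]
Choose $t \in (0,1)$ at which the monotone function $s \mapsto \|\Pi_s X_1\|_2$ is continuous. For small $\varepsilon$ the two bounds differ by a positive constant, so $\|(S_n)_1 - G_1\|_2$ is bounded away from zero. Thus $\mu_n$ does not converge in $\AW_2$ to $G$ with its natural filtration. On the other hand, $X$ sampled at finitely many times has a density, so by Corollary \ref{cor:classical} the sampled sums do converge to the usual Gaussian law.
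\end{example}

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{lem:Fredholm}]
Let $\nu = \cL(U)$, and let $\kappa_y$ be a regular conditional law of $\xi_1$ given $T_m = y$. With $\psi_g(y) = m \int g \, \dd \kappa_y$, we have
\[
Q_m g(x) = \int \psi_g(u(x) + y) \, \nu^{*(m-1)}(\dd y), \qquad |\psi_g| \le m \sup |g|.
\]
If $U$ is finitely valued, then $Q_m$ has finite rank.

If $U$ is spread out, split $\nu^{*(m-1)}$ into a part with density $p$ and a singular part of mass $\theta_m$. Singular mass is submultiplicative under convolution, so $\theta_m \to 0$ exponentially. Each part defines an operator on $L^{\infty}(\mu)$, since changing $g$ on a $\mu$-null set changes $\psi_g$ on a $\nu^{*m}$-null set. The second operator has norm at most $m \theta_m$. The first is compact by the Arzel\`a--Ascoli theorem, because $U$ is bounded and translations of $p$ are continuous in $L^1$. After centering, $Q_m$ is the sum of a compact operator on $L^{\infty}_0(\mu)$ and one of norm at most $2m\theta_m$.

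In both cases, $I - Q_m$ is Fredholm of index zero on $L^{\infty}_0(\mu)$ for large $m$. Its kernels $\cH^{(m)} \cap L^{\infty}$ are then finite-dimensional and decreasing, so they eventually equal $\cH \cap L^{\infty}$. By self-adjointness, the range lies in the orthogonal complement of this kernel within $L^{\infty}_0(\mu)$. The range and this complement have the same finite codimension, so they coincide.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:component}]
Put $s = r + 6$. Consider the vector of moments of $\nu$ of orders $1, \ldots, s$. It is an interior point of the convex set of moment vectors of finitely supported laws. Otherwise a supporting hyperplane would give a non-zero polynomial $p \ge 0$ of degree at most $s$ with $\int p \, \dd \nu = 0$, which is excluded. The moments of $\eta * \cN(0, 2\sigma^2 I)$ are obtained from those of $\eta$ by an affine map that tends to the identity as $\sigma \to 0$. Hence for small $\sigma > 0$ there is a finitely supported $\eta$ such that $\tilde{\nu} = \eta * \cN(0, 2\sigma^2 I)$ and $\nu$ have the same moments up to order $s$.

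The laws $\nu^{*j}$ and $\tilde{\nu}^{*j}$ therefore have the same Edgeworth approximation $e_j(x)$ built from these moments. We use two standard estimates from \cite{BR76}. For a law with a non-zero absolutely continuous part, the total variation distance between its $j$-th convolution power and $e_j(x) \, \dd x$ is $o(j^{-(s-2)/2})$ (Theorem 19.5). For a law with bounded density, or a law as in (b), the density or the point masses of its $j$-th convolution power differ from $e_j(x)$ by
\[
o\big(j^{-(r+s-2)/2}\big) \big(1 + |x - j\bar{x}|/\sqrt{j}\big)^{-s}
\]
uniformly in $x$, where $\bar{x}$ is the mean (Theorems 19.2 and 22.1).

In case (a), let $K_j(y, \cdot) = \cN(y, j\sigma^2 I)$. Then $(\eta^{*j} * \cN(0, j\sigma^2 I)) K_j = \tilde{\nu}^{*j}$, and the first estimate proves the claim.

In case (b), let $q_j$ be the density of $\tilde{\nu}^{*j}$. As $s > r$, summing the second estimate over $\Z^r$ gives
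\[
\sum_{x \in \Z^r} \big|\nu^{*j}(\{x\}) - q_j(x)\big| = O(j^{-2}).
\]
Let $\varphi_j$ be the density of $\cN(0, j\sigma^2 I)$, and define
\[
K_j(y, \{x\}) = \frac{\varphi_j(x - y)}{\sum_{x' \in \Z^r} \varphi_j(x' - y)}, \qquad x \in \Z^r.
\]
This kernel commutes with translations by $\Z^r$. By Poisson summation, the denominator is $1 + O(e^{-j\sigma^2})$, uniformly in $y$. So $(\eta^{*j} * \cN(0, j\sigma^2 I)) K_j$ gives mass $q_j(x)(1 + O(e^{-j\sigma^2}))$ to $x$, and the claim follows.
\end{proof}

\end{document}
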